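\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[margin=3.2cm]{geometry}
\usepackage[hidelinks]{hyperref}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\title[Composition operators on Dirichlet-type spaces]{Composition operators on Dirichlet-type spaces of Dirichlet series and the Riemann zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study composition operators of characteristic zero on the Dirichlet-type spaces $\mathcal{D}_a$, $0<a\leq1$, allowing symbols with unbounded imaginary part. Boundedness and compactness are controlled by the integrals of the mean counting function over Carleson boxes and over one additional box, which at scale $h$ begins at height $\exp\exp(1/h)$. This height is optimal. For almost every dilate of an arbitrary symbol, the additional box can be dropped, and we obtain necessary and sufficient conditions. Exceptional dilates exist, and reproducing kernels need not detect them. The same method gives results on Carleson measures with unbounded support and on unbounded interpolating sequences for the Hardy space $\mathcal{H}^2$.
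\end{abstract}
\maketitle

\section{Introduction}

This article concerns the scale of Hilbert spaces
$$\mathcal{D}_a=\Big\{f(s)=\sum_{n\geq1}a_nn^{-s}:\norm{f}_a^2=|a_1|^2+\sum_{n\geq2}|a_n|^2(\log n)^a<\infty\Big\},\qquad a\leq 1.$$
Their elements are analytic in $\CC_{1/2}$, where $\CC_\theta=\{s:\Re s>\theta\}$. The scale consists of the Bergman spaces ($a<0$), the Hardy space $\mathcal{H}^2=\mathcal{D}_0$ of Hedenmalm, Lindqvist, and Seip \cite{HLS97}, and the Dirichlet-type spaces ($0<a\leq1$), see \cite{MCC04}.

Let $\mathfrak{G}_0$ be the class of Dirichlet series $\varphi$ that converge uniformly in $\CC_\epsilon$ for each $\epsilon>0$ and map $\CC_0$ into $\CC_{1/2}$. These are the symbols of characteristic zero. When $a\leq0$, the operators $C_\varphi f=f\circ\varphi$, $\varphi\in\mathfrak{G}_0$, are well understood. They are all bounded, by the theorems of Gordon and Hedenmalm \cite{GH99} and of Bailleul and Brevig \cite{BB16}. The compact ones were determined by Brevig and Perfekt \cite{BP21} for $a=0$, and by Kouroupis and Perfekt \cite{KP} for $a<0$.

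The main tool of \cite{KP} is the weighted mean counting function
$$M_{\varphi,1-a}(w)=\lim_{\sigma\to0^+}\lim_{T\to\infty}\frac{\pi}{T}\sum_{\substack{\varphi(s)=w\\ |\Im s|<T,\ \Re s>\sigma}}(\Re s)^{1-a},\qquad w\neq\varphi(+\infty).$$
Put $d\mu_\varphi=M_{\varphi,1-a}\,dA$, where $dA$ is area measure. By \cite[Theorem 1.2]{KP}, for $a\leq 1$, $\varphi\in\mathfrak{G}_0$, and $f\in\mathcal{D}_a$,
\begin{equation}\label{stanton}
\norm{C_\varphi f}_a^2=|f(\varphi(+\infty))|^2+c_a\int_{\CC_{1/2}}|f'|^2\,d\mu_\varphi,\qquad c_a=\frac{2^{1-a}}{\pi\Gamma(2-a)},
\end{equation}
where both sides may be infinite.

For $a>0$ even the question of boundedness has remained open. On the Dirichlet-type spaces of the unit disk it is decided by a condition on Carleson boxes \cite{MS86,ZOR98}. For Dirichlet series, the sufficient conditions of \cite{KP} require that $\Im\varphi$ be bounded, or at least that the counting function decay quickly enough for the local embedding theorem of \cite{HLS97} to be summed over horizontal strips. When $a\leq0$, such decay is supplied by a Littlewood-type inequality. When $a>0$, we will see that $\mu_\varphi$ can imitate any discrete measure (Theorem~\ref{realize}).

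We thus face a global Carleson measure problem, of a kind that is unresolved also for $\mathcal{H}^2$. The Carleson measures with bounded support and the bounded interpolating sequences for $\mathcal{H}^2$ are those of the classical space $H^2(\CC_{1/2})$, by results of Olsen and Saksman \cite{OSA12} and Olsen and Seip \cite{OS08}; see also \cite{OLS11}. Olsen and Seip observed that almost periodicity can destroy the embedding when masses are moved far apart, and they drew attention to the unbounded case. Some further remarks on it are found in \cite[Section 5]{BK24}.

To state our results, consider for $h>0$ and $\tau\in\mathbb{R}$ the Carleson box
$$Q(\tau,h)=\{w:0<\Re w-1/2\leq h,\ |\Im w-\tau|\leq h\}.$$
A non-decreasing function $\ell\colon[0,\infty)\to(0,\infty)$ determines in addition a \emph{box at infinity},
$$Q_\ell(h)=\{w:0<\Re w-1/2\leq h,\ \ell(|\Im w|)\geq 1/h\}.$$
For a positive measure $\mu$ on $\CC_{1/2}$ we set
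$$\Lambda(\mu)=\limsup_{h\to0^+}\,\sup_{\tau\in\mathbb{R}}\frac{\mu(Q(\tau,h))}{h^\beta},\qquad \Lambda_\ell(\mu)=\limsup_{h\to0^+}\frac{\mu(Q_\ell(h))}{h^\beta}.$$
Here $\beta=3-a$ in statements about composition operators on $\mathcal{D}_a$, and $\beta=1$ in statements about $\mathcal{H}^2$. We write $\norm{\cdot}_e$ for the essential norm, which is taken to be infinite for an unbounded operator. Since $C_\varphi(2^{-s})=2^{-\varphi}$, the condition $2^{-\varphi}\in\mathcal{D}_a$ is necessary for boundedness. In Section~3 we prove the following.

\begin{theorem}\label{main}
Let $0<a\leq1$ and $\ell_0(T)=\log\log(T+16)$. There is a constant $C=C(a)$ such that for every $\varphi\in\mathfrak{G}_0$ with $2^{-\varphi}\in\mathcal{D}_a$, the operator $C_\varphi$ on $\mathcal{D}_a$ satisfies
\begin{equation}\label{essential}
C^{-1}\Lambda(\mu_\varphi)\leq\norm{C_\varphi}_e^2\leq C\left(\Lambda(\mu_\varphi)+\Lambda_{\ell_0}(\mu_\varphi)\right).
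\end{equation}
In particular, if $\Lambda_{\ell_0}(\mu_\varphi)<\infty$, then $C_\varphi$ is bounded if and only if $\Lambda(\mu_\varphi)<\infty$. If $\Lambda_{\ell_0}(\mu_\varphi)=0$, then $C_\varphi$ is compact if and only if $\Lambda(\mu_\varphi)=0$.
\end{theorem}

The condition at infinity is very weak. By \eqref{stanton}, the necessary condition $2^{-\varphi}\in\mathcal{D}_a$ already makes $M_{\varphi,1-a}$ integrable in the strip $1/2<\Re w<1$. We have $\Lambda_{\ell_0}(\mu_\varphi)=0$ as soon as it remains integrable there against the weight $\ell_0(|\Im w|)^{3-a}$. For an illustration, let $g$ map the unit disk conformally onto a domain $\Omega\subset\CC_{1/2}$ of finite area. The symbol $g(2^{-s})$ then acts boundedly on $\mathcal{D}_1$ whenever the part of $\Omega$ with $|\Im w|>T$ has area $O((\log\log T)^{-2})$.

\begin{remark}
The upper bound in \eqref{essential} uses the recent theorem that the Riemann zeta function has no zeros in some half-plane $\CC_\theta$ with $\theta<1$ \cite{OAI26}, which is at present a preprint. If one uses the classical Vinogradov--Korobov region instead, all our statements involving $\ell_0$ hold with $\ell_\gamma(T)=(\log(T+16))^\gamma$ in its place, for any $2/3<\gamma<1$. We prove both versions. Nothing else in the article depends on \cite{OAI26}.
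\end{remark}

In Section~4 we remove every assumption at infinity, at the cost of a null set of dilations. The class $\mathfrak{G}_0$ is invariant under
$$\varphi\mapsto\varphi_\lambda=1/2+\lambda(\varphi-1/2),\qquad\lambda>0,$$
and a change of variables gives $\Lambda(\mu_{\varphi_\lambda})=\lambda^{a-1}\Lambda(\mu_\varphi)$.

\begin{theorem}\label{dilate}
Let $0<a\leq1$, and let $\varphi\in\mathfrak{G}_0$ be arbitrary. For almost every $\lambda>0$, the operator $C_{\varphi_\lambda}$ is bounded on $\mathcal{D}_a$ if and only if
\begin{equation}\label{criterion}
2^{-\varphi_\lambda}\in\mathcal{D}_a\quad\text{and}\quad\Lambda(\mu_\varphi)<\infty,
\end{equation}
and in that case $\norm{C_{\varphi_\lambda}}_e^2\approx\lambda^{a-1}\Lambda(\mu_\varphi)$, with constants depending only on $a$. The conditions \eqref{criterion} are necessary for every $\lambda$.
\end{theorem}

Section~5 shows that neither the double logarithm nor the exceptional set can be avoided. Let $K_w$ denote the normalized reproducing kernel at $w$.

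\begin{theorem}\label{sharp}
Let $0<a\leq1$, and suppose that
\begin{equation}\label{slow}
\liminf_{T\to\infty}\frac{\ell(T)}{\log\log T}=0.
\end{equation}
Then there is a symbol $\varphi\in\mathfrak{G}_0$ for which $C_\varphi$ is unbounded on $\mathcal{D}_a$, although
\begin{enumerate}[(i)]
\item $\mu_\varphi$ is finite and $\Lambda(\mu_\varphi)=\Lambda_\ell(\mu_\varphi)=0$;
\item $C_{\varphi_\lambda}$ is compact on $\mathcal{D}_a$ for almost every $\lambda>0$;
\item $\norm{C_\varphi K_w}_a$ is bounded for $w\in\CC_{1/2}$ and tends to $0$ as $\Re w\to1/2$.
\end{enumerate}
\end{theorem}

We do not obtain a criterion for an individual symbol with $\Lambda(\mu_\varphi)<\infty=\Lambda_{\ell_0}(\mu_\varphi)$. By Theorem~\ref{sharp}, a criterion valid for all symbols can be neither a dilation invariant condition nor the usual test on reproducing kernels.

It is essential that we integrate the counting function over boxes. In Example~\ref{pointwise} we exhibit a compact operator $C_\varphi$ for which $M_{\varphi,1-a}$ is infinite at a point other than $\varphi(+\infty)$. This answers the question raised after \cite[Theorem 1.2]{KP}. It also shows that the pointwise bound stated in \cite[Theorem 1.4]{KP} is not a necessary condition for boundedness.

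Finally, in Section~6 we apply the method to the Hardy space. The dilates of a measure or a sequence are its images under the maps $w\mapsto 1/2+\lambda(w-1/2)$.

\begin{theorem}\label{carleson}
For a finite positive measure $\mu$ on $\CC_{1/2}$, let $J_\mu\colon\mathcal{H}^2\to L^2(\mu)$ be the embedding.
\begin{enumerate}[(i)]
\item We have $C^{-1}\Lambda(\mu)\leq\norm{J_\mu}_e^2\leq C(\Lambda(\mu)+\Lambda_{\ell_0}(\mu))$, with an absolute constant $C$.
\item Almost every dilate of $\mu$ is a Carleson measure for $\mathcal{H}^2$ if and only if $\mu$ is a Carleson measure for $H^2(\CC_{1/2})$.
\item If $\ell$ satisfies \eqref{slow}, then there is a finite $\mu$ with $\Lambda(\mu)=\Lambda_\ell(\mu)=0$ and $\sup_w\norm{J_\mu K_w}<\infty$ for which $J_\mu$ is unbounded.
\end{enumerate}
\end{theorem}

A sequence $S=(s_j)$ of distinct points in $\CC_{1/2}$ is called universal interpolating for $\mathcal{H}^2$ if $f\mapsto(f(s_j)\zeta(2\Re s_j)^{-1/2})$ maps $\mathcal{H}^2$ into and onto $\ell^2$. Let $\mu_S=\sum_j(\Re s_j-1/2)\delta_{s_j}$.

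\begin{theorem}\label{interp}
If $S$ is universal interpolating for $\mathcal{H}^2$, then
\begin{equation}\label{carlcond}
\sum_j\Big(\Re s_j-\frac12\Big)<\infty\quad\text{and}\quad\inf_j\prod_{k\neq j}\left|\frac{s_j-s_k}{s_j+\overline{s_k}-1}\right|>0.
\end{equation}
Conversely, if \eqref{carlcond} holds, then almost every dilate of $S$ is universal interpolating for $\mathcal{H}^2$, and so is $S$ itself provided that $\Lambda_{\ell_0}(\mu_S)=0$.
\end{theorem}

As in \cite{OS08}, we compare the zeta function with its pole. Estimating a Dirichlet series at many points through the associated Gram kernel is the Hal\'asz--Montgomery method \cite[Ch.~7]{MON94}. The approximation of $\zeta$ by a short Euler product goes back to Littlewood, see \cite[Ch.~XIV]{TIT86}, and the resulting passage to smooth numbers was used for character sums by Granville and Soundararajan \cite{GS01}. We reach the exact threshold by letting the length of the Euler product depend on the point of evaluation. This splits the embedding operator into two parts, which are bounded for different reasons.

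\subsection*{Notation}
The letters $c$ and $C$ stand for positive constants whose values may change between occurrences, and $X\approx Y$ means that $cY\leq X\leq CY$. The letter $p$ denotes a prime, $P(n)$ is the largest prime factor of $n$, and $P(1)=1$.

\section{Background material}

\subsection{Two embedding operators}
From now on we use the variable $z=w-1/2\in\CC_0$. Measures and boxes are translated accordingly, and we keep the notation $Q(\tau,h)$, $Q_\ell(h)$, $\Lambda$, and $\Lambda_\ell$. We fix $1\leq\beta<3$ and allow all constants to depend on $\beta$.

For a positive measure $\nu$ on $\CC_0$, define the possibly unbounded operators $A=A_\nu\colon\ell^2\to L^2(\nu)$ and $B=B_\nu\colon L^2(0,\infty)\to L^2(\nu)$ by
$$Ab(z)=\sum_{n\geq2}b_n(\log n)^{\frac{\beta-1}{2}}n^{-\frac12-z},\qquad Bg(z)=\int_0^\infty g(x)x^{\frac{\beta-1}{2}}e^{-zx}\,dx.$$
If $A_\nu$ is bounded, then
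\begin{equation}\label{finite}
\int_{\CC_0}4^{-\Re z}\,d\nu(z)<\infty.
\end{equation}

Suppose that $\beta=3-a$ and that $\nu$ is the translate of $\mu_\varphi$. For $f\in\mathcal{D}_a$ and $b_n=a_n(\log n)^{a/2}$ we have $f'(1/2+z)=-Ab(z)$. The first term in \eqref{stanton} is a bounded form of rank one, and therefore
\begin{equation}\label{reduction}
\norm{C_\varphi}_e^2=c_a\norm{A_\nu}_e^2.
\end{equation}
Moreover, \eqref{finite} is then equivalent to $2^{-\varphi}\in\mathcal{D}_a$.

By the Paley--Wiener theorem, $g\mapsto Bg$ is a multiple of an isometry into $H^2(\CC_0)$ if $\beta=1$, and into the Bergman space with weight $(\Re z)^{\beta-2}$ if $\beta>1$. The Carleson embedding theorems for these spaces, see \cite[Ch.~II]{GAR07} and \cite[Section 2]{JPP13}, give
\begin{equation}\label{classical}
\norm{B_\nu}^2\leq C\sup_{\tau\in\mathbb{R},\,h>0}h^{-\beta}\nu(Q(\tau,h)).
\end{equation}

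\subsection{Comparison of the kernels}
For $\Re u>0$ and $\alpha\geq0$, let
$$Z_\alpha(u)=\sum_{n\geq2}\frac{(\log n)^{\alpha-1}}{n^{1+u}},\qquad E(u)=Z_\beta(u)-\frac{\Gamma(\beta)}{u^\beta}.$$
Comparison with an integral shows that $Z_\alpha(x)\leq C(\alpha)x^{-\alpha}$ for $x>0$ and $\alpha\geq1$. The next lemma is a quantitative form of \cite[Lemma 3.1]{OS08}.

\begin{lemma}\label{euler}
For $\Re u>0$ and every integer $N\geq1$,
$$E(u)=\sum_{2\leq n\leq N}\frac{(\log n)^{\beta-1}}{n^{1+u}}-\int_0^{\log N}x^{\beta-1}e^{-ux}\,dx+O\left(\frac{1+|u|}{\sqrt N}\right).$$
In particular, $E(u)=O(1+|u|)$.
\end{lemma}
\begin{proof}
Let $F(x)=(\log x)^{\beta-1}x^{-1-u}$, so that $\int_1^\infty F=\Gamma(\beta)u^{-\beta}$. The error term equals $\sum_{n>N}\big(F(n)-\int_{n-1}^nF\big)$. Its modulus is at most $\int_N^\infty|F'|\leq C(1+|u|)N^{-1/2}$.
\end{proof}

Suppose that $\nu$ is finite on each strip $\Sigma_\epsilon=\{z:0<\Re z\leq\epsilon\}$. If $v\in L^2(\nu)$ has compact support in $\CC_0$, then $A^*v$ and $B^*v$ are well defined, and
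\begin{equation}\label{gram}
\norm{A^*v}^2-\norm{B^*v}^2=\iint E(z+\overline{z'})\,v(z')\overline{v(z)}\,d\nu(z')\,d\nu(z).
\end{equation}
We define the \emph{defect} of $\nu$ to be
$$\Delta(\nu)=\lim_{\epsilon\to0^+}\sup_v\big|\norm{A^*v}-\norm{B^*v}\big|,$$
where the supremum is over all $v$ in the unit ball of $L^2(\nu)$ that vanish outside a compact subset of $\Sigma_\epsilon$. All our positive results will follow from estimates for the defect.

\begin{lemma}\label{basic}
If $\nu$ satisfies \eqref{finite}, then
$$c\Lambda(\nu)^{1/2}\leq\norm{A_\nu}_e\leq C\Lambda(\nu)^{1/2}+\Delta(\nu).$$
\end{lemma}
\begin{proof}
For $h\leq1$, let $b_n=(\log n)^{(\beta-1)/2}n^{-1/2+i\tau}$ when $2\leq n\leq e^{1/h}$, and $b_n=0$ otherwise. Then $\norm{b}^2\approx h^{-\beta}$. For these $n$ and $z\in Q(\tau,h)$ we have $\Re n^{-(z-i\tau)}\geq e^{-1}\cos1$, so that $|Ab(z)|\geq c\norm{b}^2$. Hence
$$\norm{Ab}^2/\norm{b}^2\geq ch^{-\beta}\nu(Q(\tau,h)).$$
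The vectors $b/\norm{b}$ tend weakly to $0$ as $h\to0$, however $\tau$ varies. This proves the lower bound.

For the upper bound, let $K>\Lambda(\nu)$, and choose $h_0>0$ so that $\nu(Q(\tau,h))\leq Kh^\beta$ for all $\tau$ and all $h\leq h_0$. Let $\epsilon$ be so small that $\nu(\Sigma_\epsilon)\leq Kh_0^\beta$. The restriction of $\nu$ to $\Sigma_\epsilon$ then satisfies the box estimate for every $h>0$. By \eqref{classical} and an exhaustion of $\Sigma_\epsilon$ by compact sets,
$$\limsup_{\epsilon\to0^+}\norm{1_{\Sigma_\epsilon}A}\leq C\sqrt K+\Delta(\nu).$$
The operator $(1-1_{\Sigma_\epsilon})A$ is Hilbert--Schmidt by \eqref{finite}, because $Z_\beta(2x)\leq C(\epsilon)4^{-x}$ for $x\geq\epsilon$.
\end{proof}

\section{The box at infinity}

\subsection{Short Euler products}
We will use the following result, known as the quasi-Riemann hypothesis. It is proved in \cite{OAI26} with $\theta=7/8$; see also \cite{JI26,LIU26}. The value of $\theta$ plays no role here.

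\begin{theorem}[\cite{OAI26}]\label{qrh}
There is a $\theta<1$ such that $\zeta(s)\neq0$ for $\Re s>\theta$.
\end{theorem}

In this section $\ell$ is either $\ell_0$ or $\ell_\gamma$ with $2/3<\gamma<1$, and constants may depend on this choice. There is a constant $0<c_1\leq1/40$ such that, for all large $T$,
\begin{equation}\label{zerofree}
\zeta(s)\neq0\quad\text{when }\Re s\geq1-4\kappa,\ |\Im s|\leq4T,\qquad\text{where }\kappa=\frac{c_1\log\log T}{\ell(T)}.
\end{equation}
For $\ell_0$ this follows from Theorem~\ref{qrh}. For $\ell_\gamma$ it follows from the Vinogradov--Korobov zero-free region, which has width $c(\log T)^{-2/3}(\log\log T)^{-1/3}$, see \cite[Ch.~VI]{TIT86}. We put
$$y=y(T)=\exp(8\ell(T)/c_1).$$
Then $y^\kappa=(\log T)^8$, and for large $T$ we have $y\leq T/2$ and $1/\log y\leq\kappa\leq1/40$.

Let $\zeta_y(s)=\prod_{p\leq y}(1-p^{-s})^{-1}$. Since $p^{1/\log y}=1+O(\log p/\log y)$ for $p\leq y$, Mertens' estimates give $\zeta_y(1-1/\log y)\leq C\log y$. Using $(\log n)^{\beta-1}\leq C(\log y)^{\beta-1}n^{1/\log y}$, we obtain
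\begin{equation}\label{rankin}
\sum_{1<P(n)\leq y}\frac{(\log n)^{\beta-1}}{n}\leq C(\log y)^\beta.
\end{equation}
The remaining integers contribute, after subtraction of the pole,
$$W_y(u)=\sum_{P(n)>y}\frac{(\log n)^{\beta-1}}{n^{1+u}}-\frac{\Gamma(\beta)}{u^\beta}.$$

\begin{lemma}\label{rough}
There is a number $T_*$ such that the following estimates hold whenever $T\geq T_*$, $y=y(T)$, $0<\Re u\leq2$, and $|\Im u|\leq2T$.
\begin{enumerate}[(i)]
\item If $|\Im u|\geq2y$, then $|W_y(u)|\leq C$.
\item In every case, $|W_y(u)|\leq C\ell(T)^\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $2\leq|t|\leq3T$. By \eqref{zerofree}, $\log\zeta$ is holomorphic on the disk with center $2+it$ and radius $1+4\kappa$, and its real part there is at most $C\log T$. The Borel--Carath\'eodory theorem gives
\begin{equation}\label{logzeta}
|\log\zeta(\sigma+it)|\leq C\kappa^{-1}\log T\leq C(\log T)^2,\qquad\sigma\geq1-2\kappa,
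\end{equation}
the range $\sigma\geq2$ being trivial.

Now let $\Re s\geq1-1/\log y$ and $2y-1\leq|\Im s|\leq2T+1$. The truncated Perron formula \cite[Corollary 5.3]{MV07}, with abscissa $\sigma_0=2/\log y$ and height $y$, reads
$$\sum_{p^k\leq y}\frac{1}{kp^{ks}}=\frac{1}{2\pi i}\int_{\sigma_0-iy}^{\sigma_0+iy}\log\zeta(s+v)\frac{y^v}{v}\,dv+O\left(\frac{\log y}{y}\right).$$
We move the path to $\Re v=-\kappa$ and collect the residue $\log\zeta(s)$. The bound \eqref{logzeta} is valid throughout the rectangle. Thus the horizontal sides contribute $O((\log T)^2/y)$, and the left side contributes $O((\log T)^3y^{-\kappa})$. The sum on the left differs from $\log\zeta_y(s)$ by at most
$$\sum_{k\geq2,\ p^k>y}p^{-9k/10}=O(y^{-1/4}).$$
Altogether $\log\zeta(s)=\log\zeta_y(s)+O((\log T)^{-5})$. Since $|\zeta_y(s)|\leq C\log T$, the function $G=\zeta-\zeta_y$ satisfies $G(s)=O((\log T)^{-4})$.

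Cauchy's estimate on disks of radius $1/\log y$ now gives $G''(s)=O(1)$ for $\Re s\geq1$ and $2y\leq|\Im s|\leq2T$. For $\Re s\geq2$ we also have $G''(s)=O(2^{-\Re s})$. Part (i) follows, since $|u|\geq1$ and
$$\sum_{P(n)>y}\frac{(\log n)^{\beta-1}}{n^{1+u}}=\frac{1}{\Gamma(3-\beta)}\int_0^\infty x^{2-\beta}G''(1+u+x)\,dx.$$

By \eqref{rankin}, $|W_y(u)-E(u)|\leq C\ell(T)^\beta$. To prove (ii) it is therefore enough to estimate $E(u)$. If $|\Im u|\leq2T_*$, then $E(u)=O(1)$ by Lemma~\ref{euler}. Otherwise we apply (i) and \eqref{rankin} with $T'=|\Im u|/2\leq T$ in place of $T$, and find that $|E(u)|\leq C\ell(T')^\beta\leq C\ell(T)^\beta$.
\end{proof}

\subsection{Splitting the embedding}
The following estimate makes no assumption about the ordinary boxes.

\begin{proposition}\label{defect}
If $\nu$ satisfies \eqref{finite}, then $\Delta(\nu)^2\leq C\Lambda_\ell(\nu)$.
\end{proposition}
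\begin{proof}
Let $K>\Lambda_\ell(\nu)$. As in the proof of Lemma~\ref{basic}, the restriction of $\nu$ to a sufficiently thin strip $\Sigma_\epsilon$ satisfies
\begin{equation}\label{allh}
\nu(Q_\ell(h))\leq Kh^\beta,\qquad h>0.
\end{equation}
It is therefore enough to prove that
\begin{equation}\label{goal}
\big|\norm{A^*v}-\norm{B^*v}\big|\leq C\sqrt K\norm{v},\qquad v\in L^2(\nu),
\end{equation}
for every measure $\nu$ that has compact support in $\Sigma_1$ and satisfies \eqref{allh}. Since $\ell\geq1$, we have $Q_\ell(1)=\Sigma_1$, so the total mass of such a measure is at most $K$.

Let $\nu'$ be the restriction of $\nu$ to the set where $\ell(|\Im z|)\Re z\geq1$. By \eqref{allh}, $\nu'(\Sigma_h)\leq Kh^\beta$ for all $h$. The same holds for the image $\tilde\nu$ of $\nu'$ under $z\mapsto\Re z$. Hence $\norm{B_{\nu'}}^2$ and $\norm{B_{\tilde\nu}}^2$ are at most $CK$, by \eqref{classical}. Note that $|Ab(z)|\leq(A|b|)(\Re z)$, and that $E$ is bounded on $(0,2]$. Thus \eqref{gram} gives
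$$\norm{A_{\nu'}}^2\leq\norm{A_{\tilde\nu}}^2\leq\norm{B_{\tilde\nu}}^2+CK\leq CK.$$
By the triangle inequality, we may discard $\nu'$ when proving \eqref{goal}.

We can now assume that $\ell(|\Im z|)\Re z<1$ for $\nu$-almost every $z$. Then \eqref{allh} implies that
\begin{equation}\label{tail}
\nu(\{z:\ell(|\Im z|)\geq x\})\leq Kx^{-\beta},\qquad x\geq1.
\end{equation}
For large $j$, define $T_j$ by $\ell(T_j)=2^j$, and let $y_j=y(T_j)=\exp(2^{j+3}/c_1)$. For both choices of $\ell$ we can fix $j_0$ so that $T_{j_0}\geq T_*$ and
\begin{equation}\label{gap}
T_{j-1}-T_{j-2}\geq2y_j,\qquad j\geq j_0+2.
\end{equation}
Divide $\Sigma_1$ into the sets $S_{j_0}=\{|\Im z|<T_{j_0}\}$ and $S_j=\{T_{j-1}\leq|\Im z|<T_j\}$, $j>j_0$. By \eqref{tail},
\begin{equation}\label{blocks}
\nu(S_j)\leq CK2^{-j\beta},\qquad j\geq j_0.
\end{equation}
We write $A=A_1+A_2$, where for $z\in S_j$ the sum $A_1b(z)$ consists of the terms of $Ab(z)$ with $P(n)\leq y_j$, and $A_2b(z)$ of those with $P(n)>y_j$.

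No cancellation is needed to estimate $A_1$. Let $d_{j_0}$ be the $\ell^2$-norm of the part of $b$ with $P(n)\leq y_{j_0}$, and let $d_k$, $k>j_0$, be the norm of the part with $y_{k-1}<P(n)\leq y_k$. By \eqref{rankin} and the Cauchy--Schwarz inequality, $|A_1b|\leq C\sum_{k\leq j}2^{k\beta/2}d_k$ on $S_j$. From \eqref{blocks} and Young's inequality we get
\begin{equation}\label{low}
\norm{A_1b}^2\leq CK\sum_{j\geq j_0}\Big(\sum_{j_0\leq k\leq j}2^{-(j-k)\beta/2}d_k\Big)^2\leq CK\norm{b}^2.
\end{equation}

The self-adjoint integral operator $A_2A_2^*-BB^*$ has the kernel $W_{y_{\max(j,k)}}(z+\overline{z'})$ on $S_j\times S_k$. If $|j-k|\geq2$, this kernel is $O(1)$, by \eqref{gap} and Lemma~\ref{rough}(i). If $|j-k|\leq1$, it is $O(2^{j\beta})$, by Lemma~\ref{rough}(ii). In view of \eqref{blocks}, the integral of its modulus in either variable is at most $CK$. Schur's test yields $\norm{A_2A_2^*-BB^*}\leq CK$, and so
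$$\big|\norm{A_2^*v}-\norm{B^*v}\big|^2\leq\big|\norm{A_2^*v}^2-\norm{B^*v}^2\big|\leq CK\norm{v}^2.$$
Together with \eqref{low}, this proves \eqref{goal}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Let $\nu$ be the translate of $\mu_\varphi$, and let $\beta=3-a$. The hypothesis $2^{-\varphi}\in\mathcal{D}_a$ is \eqref{finite}. The estimate \eqref{essential} follows from \eqref{reduction}, Lemma~\ref{basic}, and Proposition~\ref{defect}.
\end{proof}

\section{Dilated symbols}

The function $E$ is unbounded in $\Sigma_2$, but it is bounded in mean square along rays.

\begin{lemma}\label{meansquare}
For every compact interval $I\subset(0,\infty)$,
$$\sup_{u\in\Sigma_2}\int_I|E(\lambda u)|^2\,d\lambda<\infty.$$
\end{lemma}
\begin{proof}
Constants in this proof may depend on $I$. Let $t=\Im u$. By Lemma~\ref{euler} we can assume that $|t|\geq2$. We apply that lemma to $\lambda u$ with $N=\lceil t^2\rceil$. The error term is $O(1)$, and an integration by parts shows that the integral term is $O((\log N)^{\beta-1}/|t|)=O(1)$. For $m<n$,
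$$\left|\int_In^{-\lambda u}m^{-\lambda\overline u}\,d\lambda\right|\leq\frac{2}{|t|\log(n/m)}\leq\frac{2n}{|t|(n-m)}.$$
The integral over $I$ of the squared modulus of the finite sum is therefore at most
$$|I|\sum_{n\geq2}\frac{(\log n)^{2\beta-2}}{n^2}+\frac{4(\log N)^{2\beta-2}}{|t|}\sum_{m<n\leq N}\frac{1}{m(n-m)}\leq C+C\frac{(\log N)^{2\beta}}{|t|},$$
which is bounded.
\end{proof}

Let $\nu_\lambda$ be the image of $\nu$ under $z\mapsto\lambda z$.

\begin{proposition}\label{generic}
If $\nu$ is finite on each strip $\Sigma_\epsilon$, then $\Delta(\nu_\lambda)=0$ for almost every $\lambda>0$.
\end{proposition}
\begin{proof}
By Lemma~\ref{meansquare} and Tonelli's theorem, the function $E(\lambda(z+\overline{z'}))$ belongs to $L^2(\Sigma_1\times\Sigma_1,\nu\times\nu)$ for almost every $\lambda$. For such a $\lambda$, dominated convergence gives
$$\lim_{\epsilon\to0^+}\iint_{\Sigma_\epsilon\times\Sigma_\epsilon}|E(z+\overline{z'})|^2\,d\nu_\lambda(z')\,d\nu_\lambda(z)=0.$$
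It remains to apply the Cauchy--Schwarz inequality in \eqref{gram}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{dilate}}]
The necessity of \eqref{criterion} follows from \eqref{reduction} and the lower bound in Lemma~\ref{basic}. We may thus assume that $2^{-\varphi_\lambda}\in\mathcal{D}_a$ for some $\lambda$. The translate $\nu$ of $\mu_\varphi$ is then finite on each strip $\Sigma_\epsilon$. Since
$$M_{\varphi_\lambda,1-a}(1/2+\lambda z)=M_{\varphi,1-a}(1/2+z),$$
the translate of $\mu_{\varphi_\lambda}$ is $\lambda^2\nu_\lambda$. By Proposition~\ref{generic}, its defect vanishes for almost every $\lambda$. For these $\lambda$, the conclusion follows from \eqref{reduction} and Lemma~\ref{basic}.
\end{proof}

\section{Symbols with prescribed counting measures}

\subsection{Periodic symbols}
Fix $0<a\leq1$. If $g\colon\DD\to\CC_0$ is holomorphic, then $\varphi(s)=1/2+g(2^{-s})$ belongs to $\mathfrak{G}_0$. Counting the preimages in one period gives
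\begin{equation}\label{periodic}
M_{\varphi,1-a}(1/2+z)=(\log2)^a\sum_{g(\xi)=z}\Big(\log\frac{1}{|\xi|}\Big)^{1-a}.
\end{equation}
Let $\nu_g$ be the translate of $\mu_\varphi$, and let $d\omega(\xi)=(\log2)^a(\log(1/|\xi|))^{1-a}\,dA(\xi)$ on $\DD$. For continuous $F\geq0$ on $\CC_0$, we then have
$$I_g(F):=\int_{\CC_0}F\,d\nu_g=\int_\DD F(g)|g'|^2\,d\omega.$$
By Fatou's lemma, $g\mapsto I_g(F)$ is lower semicontinuous with respect to locally uniform convergence.

We call $g$ \emph{regular} if it is holomorphic near $\overline\DD$ and $g(\overline\DD)\subset\CC_0$. The next lemma allows us to add an approximate point mass to $\nu_g$.

\begin{lemma}\label{addmass}
Let $g$ be regular, $z\in\CC_0$, and $m>0$. There are regular functions $g_j$, with ranges in a fixed compact subset of $\CC_0$, such that $g_j\to g$ locally uniformly in $\DD$ and
$$I_{g_j}(F)\to I_g(F)+mF(z)$$
for every continuous $F\geq0$.
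\end{lemma}
\begin{proof}
For $j\geq2$, let $\phi_j$ map $\DD$ conformally onto the interior of the ellipse with major axis $[0,1]$ and minor axis of length $1/j$, with $\phi_j(-1)=0$ and $\phi_j(1)=1$. This map is holomorphic near $\overline\DD$. After precomposing with $\xi\mapsto(\xi-r)/(1-r\xi)$ for $r$ close to $1$, we may assume that $|\phi_j(\xi)|\leq1/j$ when $\xi\in\overline\DD$ and $|\xi-1|\geq1/j$. The areas $\int_\DD|\phi_j'|^2\,dA$ tend to $0$. In particular $\phi_j'\to0$ uniformly for $|\xi|\leq1/2$. The density of $\omega$ is bounded elsewhere, and so $\phi_j'\to0$ in $L^2(\omega)$.

The function $G_j=g+(z-g(1))\phi_j$ satisfies $G_j(1)=z$. Its values lie within distance $o(1)$ of the compact set $g(\overline\DD)\cup[g(1),z]\subset\CC_0$. Choose an open disk $U_j$ centered at $1$, of radius at most $1/j$, such that $|G_j-z|\leq1/j$ on $U_j\cap\overline\DD$. We claim that there is a polynomial $q_j$ with
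\begin{equation}\label{oscillate}
\sup_\DD|q_j|\leq\frac1j,\qquad\int_\DD|q_j'|^2\,d\omega=m,\qquad\int_{\DD\setminus U_j}|q_j'|^2\,d\omega\leq\frac1j.
\end{equation}

To see this, consider $q(\xi)=N^{-a/2}\xi^N(1+\xi)^n$. The radial measures $N^{2-a}|\xi|^{2N-2}\,d\omega$ have total mass independent of $N$, and they tend to $0$ on compact subsets of $\DD$. As $N\to\infty$, the measures $|q'|^2\,d\omega$ therefore converge weakly on $\overline\DD$ to a positive multiple of $|1+\xi|^{2n}|d\xi|$ on the unit circle. At the same time $q\to0$ uniformly, because $a>0$. We obtain \eqref{oscillate} by choosing first $n$ and then $N$ large, and normalizing.

Let $g_j=G_j+q_j$. For large $j$ these functions are regular, their ranges lie in a fixed compact subset of $\CC_0$, and they converge to $g$ locally uniformly. In $L^2(\omega)$ we have
$$g_j'=1_{\DD\setminus U_j}\,g'+1_{U_j}\,q_j'+o(1).$$
The functions $F(g_j)$ are uniformly bounded and converge pointwise to $F(g)$, while $\sup_{U_j\cap\DD}|F(g_j)-F(z)|\to0$. The conclusion follows.
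\end{proof}

\begin{theorem}\label{realize}
Let $D_k$, $k\geq1$, be disjoint open disks with closures in $\CC_0$, such that each compact subset of $\CC_0$ meets only finitely many of them. Let $m_k>0$, and let $V\geq0$ be continuous on $\CC_0$. Then there is a holomorphic function $g\colon\DD\to\CC_0$ and a decomposition $\nu_g=\rho+\sum_k\nu_k$ into positive measures, where $\nu_k$ is carried by $D_k$,
$$\frac{m_k}{2}\leq\nu_k(D_k)\leq2m_k,\qquad\text{and}\qquad\int V\,d\rho\leq1.$$
\end{theorem}
\begin{proof}
Let $z_k$ be the center of $D_k$. Choose continuous functions $0\leq F_k\leq1$, supported in $D_k$, with $F_k(z_k)=1$. The function $F_0=V(1-\sum_{k\geq1}F_k)$ is continuous and vanishes at every $z_k$. Starting with $g_0\equiv1$, $r_0=0$, and $\epsilon_0=1/4$, we construct regular functions $g_n$ and numbers $r_n<1$, $\epsilon_n>0$, such that
\begin{equation}\label{induction}
I_{g_n}(F_0)<1,\qquad\frac{m_k}{2}<I_{g_n}(F_k)<2m_k\ \ (1\leq k\leq n),\qquad I_{g_n}(F_k)<\frac{m_k}{2}\ \ (k>n).
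\end{equation}

Given $g_{n-1}$, apply Lemma~\ref{addmass} with $z=z_n$ and $m=m_n$. The ranges of the resulting functions meet only finitely many of the disks, so only finitely many of the conditions \eqref{induction} have to be checked. A sufficiently late member $g_n$ of the sequence satisfies them all, as well as $|g_n-g_{n-1}|\leq\epsilon_{n-1}$ for $|\xi|\leq r_{n-1}$. By lower semicontinuity, we can then choose $r_n>\max(r_{n-1},1-1/n)$ and $\epsilon_n\leq\epsilon_{n-1}/2$ with the following property: $I_g(F_n)>m_n/2$ for every holomorphic $g\colon\DD\to\CC_0$ such that $|g-g_n|\leq2\epsilon_n$ for $|\xi|\leq r_n$.

The functions $g_n$ converge locally uniformly to a function $g$ with $\Re g\geq0$, and $|g-g_n|\leq2\epsilon_n$ for $|\xi|\leq r_n$. In particular $|g(0)-1|\leq1/2$, so $g$ maps into $\CC_0$. It follows that $I_g(F_k)>m_k/2$ for all $k\geq1$. Lower semicontinuity and \eqref{induction} give $I_g(F_k)\leq2m_k$ and $I_g(F_0)\leq1$. We take $d\nu_k=F_k\,d\nu_g$ and $\rho=\nu_g-\sum_k\nu_k$.
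\end{proof}

\begin{example}\label{pointwise}
Let $\Theta$ be the Blaschke product with zeros $\xi_n=1-1/(n\log^2n)$, $n\geq3$, and let
$$g(\xi)=2+\tfrac14(1-\xi)^2\Theta(\xi).$$
Since $|1-\xi|\leq2|1-\xi_n\xi|$ in $\DD$, we have $|1-\xi|^2|\Theta'(\xi)|\leq4\sum_n(1-\xi_n^2)$, and so $g'$ is bounded. Thus $\nu_g$ is a finite measure carried by the disk $|z-2|\leq1$, and $C_\varphi$ is Hilbert--Schmidt on $\mathcal{D}_a$ by \eqref{stanton}. On the other hand, $g(0)\neq2$ and $\sum_n(1-\xi_n)^{1-a}=\infty$. By \eqref{periodic},
$$M_{\varphi,1-a}(5/2)=\infty,\qquad5/2\neq\varphi(+\infty).$$
For $0<a<1$ this contradicts the pointwise bound in \cite[Theorem 1.4]{KP}. It also shows that the weak submean value property of \cite[Section 4.3]{KP}, from which that bound is derived, fails for $M_{\varphi,1-a}$. The proof of \eqref{stanton} in \cite{KP} does not use the submean value property.
\end{example}

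\subsection{Resonant measures}
We need a quantitative form of Kronecker's theorem. Its proof follows the method of Bohr and Jessen \cite{BJ32}.

\begin{lemma}\label{kronecker}
Let $X$ be sufficiently large, and let $\chi$ be completely multiplicative with $|\chi|=1$. Every interval of length $\exp(X^6)$ contains a point $\tau$ such that
$$|n^{-i\tau}-\chi(n)|\leq\frac{2\log X}{X},\qquad n\leq X.$$
\end{lemma}
\begin{proof}
Write $\chi(p)p^{it}=e^{i\theta_p(t)}$ with $|\theta_p(t)|\leq\pi$. Let $m=\lfloor X^4\rfloor$, and consider the exponential polynomial
$$\Phi(t)=\prod_{p\leq X}\cos^{2m}(\theta_p(t)/2).$$
The moduli of its coefficients have sum $1$. By unique factorization, its constant term is at least $(2m+1)^{-X}$. Every other frequency is the logarithm of a quotient of two distinct positive integers not exceeding $X^{mX}$, and so has modulus at least $X^{-mX}$. The mean of $\Phi$ over the given interval is therefore at least
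$$(2m+1)^{-X}-2X^{mX}\exp(-X^6)\geq\tfrac12(2m+1)^{-X}.$$
Choose $\tau$ in the interval such that $\Phi(\tau)$ is at least this large. For each $p\leq X$ we have $\Phi(\tau)\leq\exp(-m\theta_p(\tau)^2/4)$, whence $\theta_p(\tau)^2\leq CX^{-3}\log X\leq X^{-2}$. Finally, an integer $n\leq X$ has at most $2\log X$ prime factors.
\end{proof}

As in the example of Olsen and Seip \cite{OS08}, we will place masses at heights where the numbers $p^{-i\tau}$ resonate. We make them resonate only for large primes, and let the small primes run through all choices of signs. This is what hides the resonance from the reproducing kernels.

Let again $1\leq\beta<3$. For $\alpha\geq\max(1,\beta/2)$ and $\xi\in\CC_0$, let $e_{\xi,\alpha}\in\ell^2$ be the normalization of the sequence $\big((\log n)^{\alpha-(\beta+1)/2}n^{-1/2-\overline\xi}\big)_{n\geq2}$. Then
\begin{equation}\label{test}
|Ae_{\xi,\alpha}(z)|^2=\frac{|Z_\alpha(z+\overline\xi)|^2}{Z_{2\alpha-\beta}(2\Re\xi)}.
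\end{equation}

\begin{proposition}\label{resonant}
Suppose that $\ell$ satisfies \eqref{slow}. There are disks $D_j$ and masses $m_j$, as in Theorem~\ref{realize}, with the following property. Let $\nu$ be any measure carried by $\bigcup_jD_j$ such that $m_j/2\leq\nu(D_j)\leq2m_j$ for all $j$. Then $\nu$ is finite, $\Lambda(\nu)=\Lambda_\ell(\nu)=0$, the operator $A_\nu$ is unbounded, and
\begin{equation}\label{kerneltest}
\lim_{\Re\xi\to0^+}\norm{A_\nu e_{\xi,\alpha}}=0,\qquad\alpha\geq\max(1,\beta/2).
\end{equation}
\end{proposition}
\begin{proof}
The disks come in generations $k=1,2,\dots$, and we mostly suppress $k$ in the notation. Let $L=4^k$ and $y=e^L$. Let $\mathcal{R}$ be the set of positive integers with no prime factor $p\leq y$. Consider the $R=2^{\pi(y)}$ completely multiplicative functions $\chi$ with $\chi(p)=\pm1$ for $p\leq y$ and $\chi(p)=1$ for $p>y$.

For a large number $X=X_k$, put $\delta=L/\log X$ and $H=\exp(X^6)$. To the $r$th function $\chi$ we assign a point $\tau_\chi\in[2rH,(2r+1)H]$ from Lemma~\ref{kronecker}. Let $D_\chi$ be the disk with center $\delta+i\tau_\chi$ and radius $1/X$, and let $m_\chi=8^k\delta^\beta/R$. For all sufficiently large $X$ the following statements hold.
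\begin{enumerate}[(a)]
\item We have $\delta\leq L^{-2}$, and the disks lie in the region $\Re z\geq\delta/2$, $H\leq\Im z\leq\exp(X^7)$. They are separated vertically by more than $2$ from each other and from the disks of earlier generations.
\item $|n^{-z}-\chi(n)n^{-\delta}|\leq n^{-\delta}/L$ for $z\in D_\chi$ and $n\leq X$.
\item The sum $S$ of $(\log n)^{\beta-1}/n$ over $n\in\mathcal{R}$, $2\leq n\leq e^{1/\delta}$, is at least $c\delta^{-\beta}/L$.
\end{enumerate}
For (c), note that $\mathcal{R}$ is a periodic set of density $\prod_{p\leq y}(1-1/p)\approx1/L$. By \eqref{slow}, we can choose such an $X$ which also satisfies
\begin{equation}\label{choice}
\delta\,\ell(\exp(X^7))\leq16^{-k}.
\end{equation}
Let $\nu^{(k)}$ be the part of $\nu$ on the disks of generation $k$. Its mass lies between $8^k\delta^\beta/2$ and $2\cdot8^k\delta^\beta\leq2^{1-k}$. In particular, $\nu$ is finite.

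We first consider the boxes. A box of either kind can meet generation $k$ only if $h\geq\delta/2$, so only late generations are involved as $h\to0$. A box $Q(\tau,h)$ with $h\leq1$ meets at most one disk, and its measure is then at most $C8^kR^{-1}h^\beta$. Since $8^k/R\to0$, we have $\Lambda(\nu)=0$. If $Q_\ell(h)$ meets generation $k$, then $\delta\leq16^{-k}h$ by \eqref{choice}, and so $\nu^{(k)}(\CC_0)\leq2^{1-k}h^\beta$. Summing over these $k$ gives $\Lambda_\ell(\nu)=0$.

Next, let $b_n=(\log n)^{(\beta-1)/2}n^{-1/2}$ for the integers $n$ in (c), and $b_n=0$ otherwise. Then $\norm{b}^2=S$. These integers satisfy $n\leq X$ and $\chi(n)=1$. By (b), $\Re n^{-z}\geq(1-1/L)/e\geq1/4$ on every $D_\chi$, and so $|Ab|\geq S/4$ there. Hence
$$\norm{A_\nu}^2\geq c\,8^k\delta^\beta S\geq c\,8^k/L=c\,2^k$$
for every $k$, and $A_\nu$ is unbounded.

It remains to prove \eqref{kerneltest}. Constants may now depend on $\alpha$. Let $\eta=\Re\xi\leq1$ and $x=\delta+\eta$, and put
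$$Y_\chi=\sum_{n\geq2}\chi(n)(\log n)^{\alpha-1}n^{-1-\delta-\overline\xi}.$$
We use (b) for $n\leq X$ and $\Re z\geq\delta/2$ for $n>X$. Since $X^{-\delta/4}=e^{-L/4}$, this gives
\begin{equation}\label{approx}
|Z_\alpha(z+\overline\xi)-Y_\chi|\leq\frac{Z_\alpha(x)}{L}+2X^{-\delta/4}Z_\alpha(x/4)\leq\frac{Cx^{-\alpha}}{L},\qquad z\in D_\chi.
\end{equation}
Every $n$ factors uniquely as $n=qd^2r$, where $q$ is squarefree, $P(qd)\leq y$, and $r\in\mathcal{R}$. Then $\chi(n)=\chi(q)$ and $(\log n)^{\alpha-1}n^{-x}\leq Cx^{1-\alpha}r^{-x/2}$. The functions $\chi\mapsto\chi(q)$ are orthonormal with respect to the average over $\chi$. Therefore
$$\frac1R\sum_\chi|Y_\chi|^2\leq Cx^{2-2\alpha}\sum_q\frac{1}{q^2}\Big(\sum_d\frac{1}{d^2}\sum_{r\in\mathcal{R}}r^{-1-x/2}\Big)^2.$$
The sum over $r$ equals $\zeta(1+x/2)/\zeta_y(1+x/2)$. By Mertens' estimates it is at most $C/(xL)$ for $x\leq1/L$. As it decreases with $x$, it is always at most $C(1+1/(xL))$. Combining this with \eqref{approx}, and using $\eta\leq x\leq2$ and $2\alpha\geq\beta\geq1$, we find that
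$$\eta^{2\alpha-\beta}\int|Z_\alpha(z+\overline\xi)|^2\,d\nu^{(k)}(z)\leq C8^k\Big(\frac{\delta}{x}\Big)^\beta\Big(x^2+\frac{1}{L^2}\Big)\leq C8^k\Big(\delta+\frac{1}{L^2}\Big)\leq C2^{-k}.$$
The denominator in \eqref{test} is at least $c\eta^{\beta-2\alpha}$, as one sees from the terms with $1\leq\eta\log n\leq2$. Thus generation $k$ contributes at most $C2^{-k}$ to $\norm{A_\nu e_{\xi,\alpha}}^2$. For fixed $k$ the contribution tends to $0$ with $\eta$, uniformly in $\Im\xi$, since the numerator in \eqref{test} stays bounded while the denominator tends to infinity. This proves \eqref{kerneltest}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{sharp}}]
Let $\beta=3-a$. We apply Theorem~\ref{realize} to the disks and masses of Proposition~\ref{resonant}, with $V(z)=1+(\Re z)^{-\beta}$. This produces a symbol $\varphi(s)=1/2+g(2^{-s})$ with $\nu_g=\rho+\nu$, where $\nu$ is as in the proposition. Since $A_\nu$ is unbounded, so is $C_\varphi$.

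The measure $\rho$ is finite and satisfies $\rho(\Sigma_h)\leq h^\beta\int_{\Sigma_h}V\,d\rho=o(h^\beta)$. This gives (i). By (i) and \eqref{stanton}, $2^{-\varphi_\lambda}\in\mathcal{D}_a$ for every $\lambda$, and (ii) follows from Theorem~\ref{dilate}.

For $w=1/2+\xi$, the sequence $b$ associated with $K_w$ in Section~2.1 is a multiple of $e_{\xi,2-a}$ and has norm at most $1$. By \eqref{stanton},
$$\norm{C_\varphi K_w}_a^2=|K_w(\varphi(+\infty))|^2+c_a\norm{A_\rho b}^2+c_a\norm{A_\nu b}^2.$$
The operator $A_\rho$ is Hilbert--Schmidt, since $Z_\beta(2\Re z)\leq CV(z)$. As $\Re w\to1/2$, we have $K_w\to0$ weakly, so the first two terms tend to $0$. The third does so by \eqref{kerneltest}. Finally, for $\Re w\geq1/2+\epsilon$ the functions $K_w'$ are uniformly bounded in $\CC_{1/2}$, and $\mu_\varphi$ is finite. This proves (iii).
\end{proof}

\begin{remark}
The choice $\alpha=2-a+m$ shows that the limit in (iii) is also $0$ for the normalized kernels that reproduce the $m$th derivative, for each fixed $m\geq1$.
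\end{remark}

\section{The Hardy space}

\subsection{Carleson measures}
In this section $\beta=1$. If $\nu$ is the translate of a finite measure $\mu$, then $J_\mu$ is obtained from $A_\nu$ by adjoining the constant functions to the domain. Hence $\norm{J_\mu}_e=\norm{A_\nu}_e$.

\begin{proof}[\textbf{Proof of Theorem \ref{carleson}}]
Part (i) follows from Lemma~\ref{basic} and Proposition~\ref{defect}. A finite measure $\mu$ is a Carleson measure for $H^2(\CC_{1/2})$ exactly when $\Lambda(\mu)<\infty$, and this condition is invariant under dilations. Thus (ii) follows from Lemma~\ref{basic} and Proposition~\ref{generic}. For (iii), place the masses of Proposition~\ref{resonant} at the centers of its disks. When $\Re w$ is close to $1/2$, the norm $\norm{J_\mu K_w}$ is bounded by virtue of \eqref{kerneltest} with $\alpha=1$ and the finiteness of $\mu$. When $\Re w\geq1/2+\epsilon$, we have $|K_w|\leq\zeta(1+\epsilon)$ in $\CC_{1/2}$.
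\end{proof}

\subsection{Interpolating sequences}
Let $z_j=s_j-1/2$ and $\nu=\sum_j(\Re z_j)\delta_{z_j}$. We recall two classical facts, see \cite{SS61} and \cite[Ch.~VII]{GAR07}. The product condition in \eqref{carlcond} holds if and only if $\nu$ is a Carleson measure for $H^2(\CC_0)$ and
\begin{equation}\label{separated}
\inf_{j\neq k}\left|\frac{z_j-z_k}{z_j+\overline{z_k}}\right|>0.
\end{equation}
In that case $B_\nu$ is bounded and onto, so that $\norm{B^*v}\geq c\norm{v}$ for $v\in L^2(\nu)$.

\begin{proof}[\textbf{Proof of Theorem \ref{interp}}]
Suppose that $S$ is universal interpolating. The choice $f=1$ gives $\sum_j\zeta(2\Re s_j)^{-1}<\infty$, which is equivalent to $\sum_j\Re z_j<\infty$. Under this condition $\zeta(2\Re s_j)^{-1}\approx\Re z_j$. Universal interpolation then means precisely that the operator
$$J\colon\mathcal{H}^2\to L^2(\nu),\qquad Jf(z)=f(1/2+z),$$
is bounded and onto. By Lemma~\ref{basic}, $\Lambda(\nu)<\infty$, so $\nu$ is a Carleson measure for $H^2(\CC_0)$. If \eqref{separated} failed along a sequence of pairs $j\neq k$, then $z_j+\overline{z_k}\to0$ along it, and
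$$|\langle K_{s_j},K_{s_k}\rangle|^2=(1+o(1))\frac{4\Re z_j\Re z_k}{|z_j+\overline{z_k}|^2}\to1.$$
This is impossible, since $J^*$ is bounded below. Hence \eqref{carlcond} holds.

For the converse, note that \eqref{carlcond} is invariant under dilations. By Propositions~\ref{defect} and \ref{generic}, it suffices to show that $J$ is bounded and onto when \eqref{carlcond} holds and $\Delta(\nu)=0$. Boundedness follows from Lemma~\ref{basic}. Since $B^*$ is bounded below and $\Delta(\nu)=0$, there is an $\epsilon>0$ such that
$$\norm{J^*v}\geq\norm{A^*v}\geq c\norm{v}$$
for all $v$ supported in $\Sigma_\epsilon$. Only finitely many $z_j$ lie outside $\Sigma_\epsilon$. Therefore $J^*$ has closed range, and its kernel
$$\mathcal{N}=\Big\{v\in L^2(\nu):\int v(z)n^{-\overline z}\,d\nu(z)=0\text{ for all }n\geq1\Big\}$$
is finite-dimensional.

The space $\mathcal{N}$ is invariant under multiplication by $2^{-\overline z}$ and by $3^{-\overline z}$. If it were non-trivial, it would contain a common eigenvector of these two commuting operators. The map $z\mapsto(2^{-\overline z},3^{-\overline z})$ is injective, so this eigenvector would be supported at a single point. That contradicts the equation for $n=1$. Hence $J^*$ is bounded below, and $J$ is onto.
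\end{proof}

\end{document}
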